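\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Schur's exponent conjecture and soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group of exponent $q$ and derived length $d$. Sambonet
proved in 2015 that for odd $p$ the exponent of the Schur multiplier $M(G)$
divides $q^{d}$. We improve this by a power of $q$: for every prime $p$ the
exponent of $M(G)$ is at most $p^{3d}q^{(3d-1)/4}$. For metabelian groups of
odd order we find the best possible bound. The exponent of $M(G)$ divides $pq$,
and the value $pq$ is attained whenever $q\geq p^{p+1}$. More generally, if
$G^{\prime}$ lies in a product of normal subgroups of class at most $s$, then
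$\exp M(G)\leq p(s+1)q$, whatever the class and derived length of $G$. We also
show that the order of $b^{-q}a^{-q}(ab)^{q}$ in the Schur multiplier of the
largest two generator metabelian group of exponent $q$ is $\sqrt{q}$, up to a
factor bounded in terms of $p$.
\end{abstract}

\section{Introduction}

If $G=F/R$ is a finite group, with $F$ free, then its Schur multiplier is
\[
M(G)=(R\cap F^{\prime})/[F,R].
\]
Schur's exponent conjecture asserts that $\exp M(G)$ divides $\exp G$. It fails
in exponent 4 \cite{bayes}, and in exponents 5 and 9 \cite{vl1}, so the real
problem is to find out how large $\exp M(G)$ can be. Moravec \cite{moravec2007}
used the solution of the restricted Burnside problem to bound it in terms of
$\exp G$. Vaughan-Lee \cite{vl2} pointed out that Moravec's argument turns on
the single word
\[
\delta(a,b)=b^{-q}a^{-q}(ab)^{q}.
\]
If $e_{q}$ is the order of $\delta(a,b)$ in the multiplier of the largest finite
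two generator group of exponent $q$, then $\exp M(G)$ divides $qe_{q}$ for every
finite group $G$ of exponent $q$. He found that $e_{q}=q$ for $q=2,3,4,5,7$, and
that $e_{q}\geq q$ for $q=8,9$.

Throughout this paper $p$ is a prime and $q=p^{k}$ with $k\geq1$. For a
$p$-group of exponent $q$ there are many bounds which involve the nilpotency
class. The most recent are due to Xing and Zheng \cite{xing}, who prove Schur's
conjecture for odd $p$ and class at most $2p-2$, and who compare the earlier
bounds. Much less is known when the class is unrestricted. In derived length
$d$, Sambonet \cite{sambonet} proved that $\exp M(G)$ divides $q^{d}$ for odd
$p$, and divides $2^{d-1}q^{d}$ for $p=2$. For $q=p$ odd the bound is known to
improve to $p^{d-1}$; see \cite{moravec2007} for $d=2$, and the survey
\cite{thomas}. Moravec \cite{moravec2019} has shown that the Bogomolov multiplier
of a metabelian group, which is a quotient of $M(G)$, has exponent dividing $q$.
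The possibility that $\exp M(G)$ divides $pq$ is studied in \cite{antony} and
\cite{thomas}.

Our first theorem gives a bound which is linear in $q$, and which involves
neither the class nor the derived length of $G$.

\begin{theorem}
\label{thm:linear}Let $G$ be a finite group of exponent dividing $q$, and
suppose that $G^{\prime}$ is contained in a product of normal subgroups of $G$,
each of class at most $s$. Let $K$ be the least power of $p$ greater than $s+1$.
Then $\exp M(G)$ divides $Kq$.
\end{theorem}

\begin{corollary}
\label{cor:pq}If $p$ is odd and $G$ is a finite group of exponent $q$ whose
derived group has class at most $p-2$, then $\exp M(G)$ divides $pq$. In
particular this holds when $G$ is metabelian.
\end{corollary}

For metabelian 2-groups Theorem \ref{thm:linear} gives the bound $4q$. The factor
$p$ in Corollary \ref{cor:pq} cannot be removed.

\begin{theorem}
\label{thm:sharp}If $p$ is odd and $q\geq p^{p+1}$ then there is a finite
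metabelian group of exponent $q$ whose Schur multiplier has exponent $pq$.
\end{theorem}

To climb the derived series we need to control $\delta(a,b)$, and here
metabelian groups behave quite differently.

\begin{theorem}
\label{thm:root}Let $f_{q}$ be the order of $\delta(a,b)$ in the Schur multiplier
of the largest metabelian group of exponent $q=p^{k}$ with generators $a,b$. Then
$p^{\lceil k/2\rceil}$ divides $f_{q}$, and $f_{q}$ divides
$2p^{4+\lceil k/2\rceil}$.
\end{theorem}

In particular $e_{q}\geq\sqrt{q}$ for every prime power $q$. The upper bound in
Theorem \ref{thm:root} means that two steps of the derived series cost about
$q^{3/2}$ rather than $q^{2}$, and this gives our main bound.

\begin{theorem}
\label{thm:soluble}Let $G$ be a finite group of exponent $q$ and derived length
at most $d$, where $d\geq2$. Then
\[
\exp M(G)\leq p^{3d}q^{(3d-1)/4}.
\]
If $p$ is odd then also $\exp M(G)$ divides $pq^{d-1}$.
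\end{theorem}

The $p$-part of the multiplier of a finite group embeds in the multiplier of a
Sylow $p$-subgroup, so we have the following consequence.

\begin{corollary}
Let $G$ be a finite group of exponent $n$ whose Sylow subgroups have derived
length at most $d$, where $d\geq2$, and let $n_{0}$ be the product of the primes
dividing $n$. Then $\exp M(G)\leq n_{0}^{3d}n^{(3d-1)/4}$.
\end{corollary}

These results stop short of solving the general problem. I have not been able to
decide whether $\exp M(G)$ is bounded by a fixed power of $\exp G$ for all finite
groups $G$, and I do not claim that the coefficient $\frac{3}{4}$ in Theorem
\ref{thm:soluble} is best possible. None of the proofs uses a computer.

We write $x^{g}=g^{-1}xg$ and $[x,y]=x^{-1}x^{y}$. For a group element $g$ we let
\[
\nu(g)=1+g+\ldots+g^{q-1}
\]
in the appropriate group ring. By a \emph{central extension} of a finite
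$p$-group $G$ we mean a finite $p$-group $H$ with a central subgroup $Z$ such
that $H/Z=G$. A Schur cover of $G$ is a central extension with
$M(G)\cong Z\leq H^{\prime}$.

\section{Some power calculus}

The following lemma is used in all our upper bounds. It does not come directly
from Hall's collection formula, because there is no limit on the number of
entries $w$ in a non-trivial commutator. Instead we compare two lifts of the
Frobenius map on cyclic words. This idea is borrowed from the integral logarithm
of Oliver and Taylor \cite[Chapter 6]{oliver}, though we need none of that
theory.

\begin{lemma}
\label{lem:power}Let $H$ be a finite $p$-group in which all $q^{th}$ powers are
central, let $N$ be a normal subgroup of class at most $s$, and let $K$ be a
power of $p$ with $K>s$. Then
\[
(wn)^{Kq}=w^{Kq}n^{Kq}\text{ for all }w\in H,\ n\in N.
\]
\end{lemma}

The rest of this section is a proof of the lemma. Let $Z$ be the centre of $H$,
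written additively, and define $\phi:H\rightarrow Z$ by $\phi(h)=h^{q}$. Then
$\phi$ is a class function, $\phi(h^{p})=p\phi(h)$, and
$\phi(zh)=\phi(z)+\phi(h)$ for $z\in Z$.

Fix $w$ and $n$. Let $Y$ be the free group on generators $y_{i}$
$(i\in\mathbb{Z}/q\mathbb{Z})$, and let $E$ be the split extension of $Y$ by a
cyclic group $\langle t\rangle$ of order $q$, with $y_{i}^{t}=y_{i+1}$. Since
$w^{q}$ is central there is a homomorphism $\pi:Y\rightarrow N$ with
$\pi(y_{i})=n^{w^{i}}$, and a well defined function $f:E\rightarrow Z$ given by
\begin{equation}
f(t^{a}y)=\phi(w^{a}\pi(y))-a\phi(w)=\pi(y)^{w^{a(q-1)}}\ldots\pi(y)^{w^{a}}
\pi(y).\label{eq:f}
\end{equation}
This is a class function, and $f(g^{p})=pf(g)$ for all $g\in E$. Let $D$ be the
ring of rationals with denominator prime to $p$, and extend $f$ linearly to the
group ring $DE$. Let $J$ be the ideal of $DE$ generated by the elements
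$x_{i}=y_{i}-1$. We have to show that $K$ annihilates
\begin{equation}
f((t-1)x_{0})=\phi(wn)-\phi(w)-\phi(n).\label{eq:target}
\end{equation}

First we show that $f(J^{s+1})=0$. The ideal $J^{s+1}$ is spanned by the elements
$t^{a}(u_{1}-1)\ldots(u_{s+1}-1)$ with $u_{i}\in Y$. In the free group on letters
$z_{ij}$ $(1\leq i\leq s+1,\ 0\leq j<q)$ let
\[
W_{0}=(z_{1,q-1}\ldots z_{s+1,q-1})\ldots(z_{1,0}\ldots z_{s+1,0}).
\]
Let $\rho_{i}$ be the endomorphism which deletes the letters with first subscript
$i$, and let $W_{i}=W_{i-1}\rho_{i}(W_{i-1})^{-1}$. Every $\rho_{i}$ kills
$W_{s+1}$. So each non-constant monomial in the Magnus expansion of $W_{s+1}$ has
degree at least $s+1$, and $W_{s+1}$ lies in the $(s+1)^{th}$ term of the lower
central series \cite[Chapter 5]{mks}. Hence $W_{s+1}$ is killed by the
homomorphism into $N$ which maps $z_{ij}$ to $\pi(u_{i})^{w^{aj}}$. On the other
hand $W_{s+1}$ is a product of the $2^{s+1}$ words obtained by applying a subset
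of the $\rho_{i}$ to $W_{0}$, with exponent $1$ for even subsets and $-1$ for odd
subsets. By (\ref{eq:f}) all these words have central images, and the image of
$W_{s+1}$ is $f(t^{a}(u_{1}-1)\ldots(u_{s+1}-1))$. So $f(J^{s+1})=0$.

The algebra $DE/J^{s+1}$ is graded, with a basis consisting of the monomials
$t^{a}x_{i_{1}}\ldots x_{i_{m}}$ of degree $m\leq s$. All additive commutators
$uv-vu$ lie in $J$. Let $L$ be the quotient of $J/J^{s+1}$ by their span. Then
$f$ induces a linear map $L\rightarrow Z$. The module
$L=L_{1}\oplus\ldots\oplus L_{s}$ is graded and free over $D$, with a basis
consisting of the classes of monomials under the equivalence relation generated
by $uv\sim vu$. In particular the classes of the $t^{a}x_{0}$ form a basis for
$L_{1}$.

Let $\Psi$ be the linear map on $DE$ with $\Psi(g)=g^{p}$ for $g\in E$. It
preserves the span of the additive commutators. We have
\[
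\Psi(t^{a}y)=t^{ap}y^{t^{a(p-1)}}\ldots y^{t^{a}}y,
\]
so on $t^{a}DY$ the map $\Psi$ is obtained from the diagonal homomorphism
$DY\rightarrow(DY)^{\otimes p}$ by applying automorphisms to the factors and
multiplying. It follows that $\Psi(J^{m})\subseteq J^{m}$. So $\Psi$ acts on $L$
without lowering degrees, and $f\Psi=pf$. Let $\Phi$ be the linear map on $L$
which sends the class of a monomial $u$ to the class of $u^{p}$. In
characteristic $p$ the $p^{th}$ power map is additive modulo additive
commutators, so $\Psi$ and $\Phi$ agree modulo $p$. We can therefore write
\[
\Psi=\Phi+p\Theta,
\]
where $\Theta$ is an endomorphism of $L$ which does not lower degrees, and then
\begin{equation}
pf((1-\Theta)u)=f(\Phi u)\text{ for all }u\in L.\label{eq:frob}
\end{equation}

Let $U_{m}=L_{m}\oplus\ldots\oplus L_{s}$ for $m\geq2$ (so that $U_{m}=0$ for
$m>s$), and let $U_{1}$ be spanned by $U_{2}$ and the elements $(t^{a}-1)x_{0}$.
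We show that $(1-\Theta)U_{m}=U_{m}$. It is enough to check that $\Theta$
preserves $U_{1}$, and that all its eigenvalues on the quotients $U_{m}/U_{m+1}$
are integer multiples of $p$. Since $\Phi$ raises degrees, $\Theta$ agrees with
$\Psi/p$ modulo terms of higher degree.

Modulo $U_{2}$ we have $\Psi(t^{a}x_{0})=pt^{ap}x_{0}$. So $\Theta$ preserves
$U_{1}$ and is nilpotent on $U_{1}/U_{2}$. Now let $m\geq2$. The map $\Psi$
multiplies the exponent of $t$ by $p$, so its non-zero eigenvalues on
$U_{m}/U_{m+1}$ all come from the monomials with $a=0$. On these monomials it is
induced by the $p$-fold coproduct followed by multiplication, in the free
associative algebra in which the $x_{i}$ are primitive. By the
Poincar\'{e}--Birkhoff--Witt theorem the degree $m$ part of this algebra is
spanned over $\mathbb{Q}$ by symmetrized products of homogeneous Lie elements,
and a symmetrized product of $j$ Lie elements is an eigenvector with eigenvalue
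$p^{j}$. A Lie element of degree $m\geq2$ is a sum of additive commutators, and so
it vanishes in $L$. Hence the eigenvalues of $\Theta$ are $0$ or $p^{j-1}$ with
$j\geq2$, as required.

Equation (\ref{eq:frob}) now gives $pf(U_{m})\subseteq f(U_{pm})$ for all
$m\geq1$. So $Kf(U_{1})\subseteq f(U_{K})=0$. Since $(t-1)x_{0}\in U_{1}$, the
lemma follows from (\ref{eq:target}).

\section{Proof of Theorem \ref{thm:linear}}

\label{sec:linear}Let $H$ be any central extension of $G$. Then $H^{\prime}$ lies
in a product of normal subgroups $N_{i}$ of class at most $s+1$. Let
$\psi(h)=h^{Kq}$. By Lemma \ref{lem:power} the equation
\begin{equation}
\psi(wn)=\psi(w)\psi(n)\text{ for all }w\in H\label{eq:psi}
\end{equation}
holds whenever $n$ lies in one of the $N_{i}$. The elements $n$ which satisfy
(\ref{eq:psi}) are closed under multiplication, so (\ref{eq:psi}) holds for all
$n\in H^{\prime}$. In particular $\psi$ is a homomorphism on $H^{\prime}$. Since
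$\psi$ takes central values,
\[
\psi(a)=\psi(a^{b})=\psi(a[a,b])=\psi(a)\psi([a,b])
\]
for all $a,b\in H$. So $\psi$ is trivial on $H^{\prime}$.

We have shown that $H^{\prime}$ has exponent dividing $Kq$, and that $h^{Kq}$
depends only on the coset $hH^{\prime}$. We will use both facts later. Taking $H$
to be a Schur cover gives Theorem \ref{thm:linear}, and Corollary \ref{cor:pq} is
the case $s=p-2$.

\section{Proof of Theorem \ref{thm:sharp}}

Let $l=\frac{p+1}{2}$, let $F$ be the free group on
$a_{1},b_{1},\ldots,a_{l},b_{l}$, and let
\[
z=[a_{1},b_{1}]\ldots\lbrack a_{l},b_{l}].
\]
Let $R$ be the normal closure of $F^{q}F^{\prime\prime}\langle z\rangle$. Then
$G=F/R$ is a finite metabelian group of exponent $q$. We construct a homomorphism
$\kappa:F^{\prime}\rightarrow\mathbb{Q}/\mathbb{Z}$ which kills $[F,R]$ and maps
$z$ to an element of order $pq$. Together with Corollary \ref{cor:pq} this proves
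the theorem.

Let $\omega$ be the standard alternating form on $F/F^{\prime}$, with
$\omega(a_{i},b_{i})=1$. Let $\Omega:F^{\prime}\rightarrow\mathbb{Z}$ be the
homomorphism with $\Omega([g,h])=\omega(g,h)$; it is invariant under conjugation.
Let $V=F/F^{\prime}F^{p}$, with basis $A_{i},B_{i}$ given by the images of
$a_{i},b_{i}$. We regard elements of $V$ as linear forms in the power series ring
$\mathcal{P}=\mathbb{F}_{p}[[A_{1},B_{1},\ldots,A_{l},B_{l}]]$, and we map $F$
into the units of $\mathcal{P}$ by $a_{i}\mapsto1+A_{i}$, $b_{i}\mapsto1+B_{i}$.
As in the Magnus embedding, define $\partial:F\rightarrow\mathcal{P}\otimes V$ by
\[
\partial a_{i}=1\otimes A_{i},\quad\partial b_{i}=1\otimes B_{i},\quad
\partial(gh)=h\,\partial g+\partial h.
\]
Then $\partial$ is a homomorphism on $F^{\prime}$, we have
$\partial(c^{u})=u\,\partial c$ for $c\in F^{\prime}$, and
\[
\partial\lbrack g,h]=(h-1)\partial g-(g-1)\partial h.
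\]

We need a linear functional $\eta$ on forms of degree $q-1$ such that
$\eta(v^{q-1})=1$ for all non-zero $v\in V$. Call the variables
$X_{1},\ldots,X_{2l}$, and let $v=\sum v_{i}X_{i}$. Then
\[
v^{q-1}=\prod_{j=0}^{k-1}\Big(\sum_{i}v_{i}X_{i}^{p^{j}}\Big)^{p-1},
\]
and by uniqueness of base $p$ expansions the coefficient of
$\prod_{j}X_{i_{j}}^{(p-1)p^{j}}$ in this product is $\prod_{j}v_{i_{j}}^{p-1}$.
Since $k\geq2l$, each function $\prod_{i\in I}v_{i}^{p-1}$ with
$I\neq\emptyset$ arises as such a coefficient. The function
$1-\prod_{i}(1-v_{i}^{p-1})$ is a linear combination of these, so $\eta$ exists.
We extend $\eta$ to $\mathcal{P}$ by ignoring terms of all other degrees.

For $e\in V$ let $D_{e}$ be the derivation of $\mathcal{P}$ with
$D_{e}(v)=\omega(v,e)$ for $v\in V$. Let $\lambda(P\otimes e)=\eta(D_{e}P)$, and
define
\[
\kappa(c)=\frac{\Omega(c)}{pq}+\frac{\lambda(\partial c)}{p}\in
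\mathbb{Q}/\mathbb{Z}\quad(c\in F^{\prime}).
\]

Let $g,h,u\in F$, and let $v,v^{\prime}$ be the images of $g,h$ in $V$. We have
$\partial\lbrack g^{q},h]=\nu(g)\partial\lbrack g,h]$, and $\nu(g)=(g-1)^{q-1}$ in
$\mathcal{P}$. So, modulo terms of degree greater than $q$,
\[
\partial([g^{q},h]^{u})=v^{q-1}v^{\prime}\otimes v-v^{q}\otimes v^{\prime}.
\]
Now $D_{v}(v)=0$ and $D_{v^{\prime}}(v^{q})=0$, so $\lambda$ maps this element to
$\omega(v^{\prime},v)\eta(v^{q-1})=-\omega(v,v^{\prime})$. Since
$\Omega([g^{q},h]^{u})=q\omega(g,h)$, we obtain $\kappa([g^{q},h]^{u})=0$.

Next, $\partial z=\sum_{i}(B_{i}\otimes A_{i}-A_{i}\otimes B_{i})$. We have
$D_{A_{i}}=-\partial/\partial B_{i}$ and $D_{B_{i}}=\partial/\partial A_{i}$. So if
$P$ is a form of degree $q-1$ then Euler's formula gives
\[
\lambda(P\,\partial z)=-\eta\Big(\sum_{j}\frac{\partial(PX_{j})}{\partial X_{j}}
\Big)=-(2l+q-1)\eta(P)=0,
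\]
because $2l-1=p$. Hence $\kappa(z^{u})=\frac{l}{pq}$ for all $u\in F$, and this
has order $pq$. It follows that $\kappa([z,h]^{u})=0$ for all $h,u\in F$. Since
$\kappa$ also kills $F^{\prime\prime}$, it kills $[F,R]$.

\section{Proof of Theorem \ref{thm:root}}

Let $F$ be the free group on $a,b$, and let $R=F^{q}F^{\prime\prime}$. The group
$F^{\prime}/F^{\prime\prime}$ is a free $\mathbb{Z}[a^{\pm1},b^{\pm1}]$-module
generated by $[b,a]$. From $(ab)^{q}=a^{q}b^{a^{q-1}}\ldots b^{a}b$ we obtain
\begin{equation}
\delta(a,b)=[b,a]^{T(a,b)}\text{ modulo }F^{\prime\prime},\text{ where }
T(a,b)=\sum_{0\leq i<j<q}a^{i}b^{j}.\label{eq:T}
\end{equation}
Note that
\begin{equation}
(a-1)T=\nu(ab)-\nu(b),\quad(b-1)T=b^{q}\nu(a)-b\nu(ab).\label{eq:dT}
\end{equation}

Let $A=\langle a\rangle\times\langle b\rangle$ be the direct product of two cyclic
groups of order $q$, and let $\mathfrak{a}$ be the ideal of $\mathbb{Z}A$ generated
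by the elements $\nu(g)$ with $g\in A$. This ideal is a standard tool for
metabelian groups of exponent $q$; see \cite{bachmuth}, and see \cite{barmak} for
a geometric treatment of these groups. For a subgroup $B\leq A$ let
$e_{B}=|B|^{-1}\sum_{g\in B}g\in\mathbb{Q}A$, so that
$\nu(g)=qe_{\langle g\rangle}$. Both halves of Theorem \ref{thm:root} come from the
following description of $\mathfrak{a}$.

\begin{lemma}
\label{lem:ideal}The ideal $\mathfrak{a}$ contains $qe_{B}$ for every subgroup $B$
of order at most $q$. It is generated by the elements $qe_{B}$ with $|B|=q$.
\end{lemma}

To prove this, suppose that $C<D\leq A$ with $D/C$ elementary abelian of order
$p^{2}$, and let $B_{0},\ldots,B_{p}$ be the intermediate subgroups. Then
\begin{equation}
e_{B_{0}}+\ldots+e_{B_{p}}=e_{C}+pe_{D},\text{ and }pe_{D}\in\mathbb{Z}Ae_{B_{i}}
\text{ for each }i.\label{eq:brauer}
\end{equation}
Let $B=\langle g\rangle\times\langle h\rangle$ have order at most $q$, with
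$|g|\geq|h|$. We use induction on $|h|$, the case $h=1$ being clear. If $h\neq1$
then $|g|<q$, so $g=g_{1}^{p}$ for some $g_{1}\in A$. Take
$D=\langle g_{1}\rangle\times\langle h\rangle$ and
$C=\langle g\rangle\times\langle h^{p}\rangle$. The intermediate subgroups are $B$
and the $p$ subgroups $\langle g_{1}h^{i}\rangle\times\langle h^{p}\rangle$. The
inductive hypothesis applies to these $p$ subgroups and to $C$, and so
(\ref{eq:brauer}) gives $qe_{B}\in\mathfrak{a}$.

For the second statement let $|C|<q$, and take $D=\{g\in A:g^{p}\in C\}$. Every
element of $C$ is a $p^{th}$ power, so $D/C$ is elementary abelian of order
$p^{2}$. By (\ref{eq:brauer}), $e_{C}$ is a $\mathbb{Z}A$-linear combination of
elements $e_{B}$ with $|B|=p|C|$. Repeating this step proves the lemma.

For the rest of this section we let $m=p^{\lfloor k/2\rfloor}$ and
$r=q/m=p^{\lceil k/2\rceil}$.

\subsection*{The lower bound}

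Modulo $F^{\prime\prime}$ we have $[h,g^{q}]=[h,g]^{\nu(g)}$. So the natural
homomorphism $F^{\prime}\rightarrow\mathbb{Z}A/\mathfrak{a}$ kills $[F,R]$, and by
(\ref{eq:T}) it maps $\delta(a,b)$ to $T$. We suppose that $nT\in\mathfrak{a}$, and
show that $r$ divides $n$.

Regard elements of $\mathbb{Q}A$ as functions on $A$. If $\langle i\rangle$ denotes
the least non-negative residue of $i$ modulo $q$, then the value of $T$ at
$a^{i}b^{j}$ is
\[
\frac{\langle j\rangle}{q}-\frac{\langle i\rangle}{q}+\frac{\langle i-j\rangle}{q}.
\]
These three summands are invariant under $\langle a\rangle$, $\langle b\rangle$ and
$\langle ab\rangle$ respectively. Call them $s_{B}$ for these three subgroups $B$,
and let $s_{B}=0$ for all other subgroups of order $q$. By Lemma \ref{lem:ideal},
$nT=\sum_{B}h_{B}$, where $B$ runs over the subgroups of order $q$ and $h_{B}$ is
a $B$-invariant function with integer values. The functions
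$g_{B}=h_{B}-ns_{B}$ have sum zero. Each $g_{B}$ is a linear combination of the
complex characters in $B^{\perp}$, the group of characters of $A$ which are
trivial on $B$.

Call a character $\chi$ \emph{large} if its order exceeds $m$, and define its
\emph{direction} to be the subgroup of order $p$ in $\langle\chi\rangle$. Two large
characters with different directions generate a group of order at least
$(pm)^{2}>q$. Since $|B^{\perp}|=q$, all the large characters in $B^{\perp}$ have
the same direction. Let $\mathcal{B}$ be the set of those $B$ for which
$B^{\perp}$ contains a large character whose direction lies in
$\langle a\rangle^{\perp}$. Then $\mathcal{B}$ contains $\langle a\rangle$, but does
not contain $\langle b\rangle$ or $\langle ab\rangle$. No large character can occur
on both sides of the equation
\[
\sum_{B\in\mathcal{B}}g_{B}=-\sum_{B\notin\mathcal{B}}g_{B},
\]
so no large character occurs on either side. The left hand side is therefore
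invariant under translation by $b^{m}$. But modulo $\mathbb{Z}$ its value at
$a^{i}b^{j}$ is $-nj/q$. So $nm/q$ is an integer, and $r$ divides $n$.

\subsection*{The upper bound}

In $F/[F,R]$ the subgroup $\langle a^{q},b^{q}\rangle$ is central and meets the
derived group trivially. Let $H$ be the quotient by this subgroup, and let $Z$ be
the image of $R$. Then $H$ is a central extension of $F/R$, and $\delta(a,b)$ has
order $f_{q}$ in $H$. Let $x=a^{r}$ and $y=b^{r}$. By Section \ref{sec:linear},
$h^{p^{2}q}$ depends only on $hH^{\prime}$. Since $xyH^{\prime}=(ab)^{r}H^{\prime}$
this gives
\[
\delta(a,b)^{p^{2}r}=\delta(x,y)^{p^{2}}.
\]
So it is sufficient to prove that $\delta(x,y)^{2p^{4}}=1$.

Let $S=\langle x,y\rangle\leq A$. It has order $m^{2}\leq q$. Let
$\Lambda=\sum_{B\leq S}\mathbb{Z}Se_{B}$, which is a subring of $\mathbb{Q}S$. By
Lemma \ref{lem:ideal},
\begin{equation}
q\Lambda\subseteq\mathbb{Z}S\cap\mathfrak{a}.\label{eq:Lambda}
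\end{equation}
The primitive idempotents of $\mathbb{Q}S$ are $e_{S}$ and the elements
$e_{B}-e_{C}$, where $S/B$ is cyclic and $|C:B|=p$. These lie in $\Lambda$. So
$\Lambda$ is a direct product of rings of cyclotomic integers, and it consists of
all $f\in\mathbb{Q}S$ such that $\chi(f)$ is an algebraic integer for every
character $\chi$ of $S$. If $\chi\neq1$ then one of $\chi(x)-1$, $\chi(y)-1$ divides
$p$. Hence
\begin{equation}
p(1-e_{S})=(x-1)\lambda_{1}+(y-1)\lambda_{2}\text{ for some }\lambda_{1},
\lambda_{2}\in\Lambda.\label{eq:split}
\end{equation}
Let $I$ be the augmentation ideal of the Laurent polynomial ring
$\mathbb{Z}[x^{\pm1},y^{\pm1}]$, and let $\mathfrak{j}$ be the inverse image of
$q\Lambda$ in this ring. Note that $\mathfrak{j}$ contains $x^{m}-1$, $y^{m}-1$,
$\nu(x)$ and $\nu(y)$. We first deal with covers which are themselves metabelian.

\begin{lemma}
\label{lem:metab}Let $L=\langle x,y\rangle$ be a finite metabelian $p$-group in which
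all $q^{th}$ powers are central, and suppose that $[y,x]^{f}$ is central for all
$f\in\mathfrak{j}$. Then $\delta(x,y)^{p^{2}}=1$.
\end{lemma}

To prove this let $T=T(x,y)$ and $f=p(T-\binom{q}{2})$. Then $f$ has augmentation
zero. A character $\chi$ of $S$ maps each $\nu(g)$ to $0$ or $q$, so by
(\ref{eq:dT}) we see that $q$ divides $\chi(f)$ when $\chi\neq1$. Thus the image of
$f$ lies in $q\Lambda(1-e_{S})$, and (\ref{eq:split}) shows that $pf$ is congruent
to an element of $I\mathfrak{j}$ modulo the ideal generated by $x^{m}-1$ and
$y^{m}-1$. It follows that
\[
pf\equiv n_{1}(x^{m}-1)+n_{2}(y^{m}-1)\text{ modulo }I\mathfrak{j}
\]
for some integers $n_{1},n_{2}$. Now take partial derivatives at $x=y=1$. The
derivatives of an element of $I\mathfrak{j}$ are divisible by $q$, since elements
of $\mathfrak{j}$ have augmentation divisible by $q$. The derivatives of $T$ are
$\binom{q}{3}$ and $2\binom{q}{3}+\binom{q}{2}$, so those of $f$ are also divisible
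by $q$. Hence $q/m$ divides $n_{1}$ and $n_{2}$. But
\[
\frac{q}{m}(x^{m}-1)\equiv x^{q}-1=(x-1)\nu(x)\equiv0\text{ modulo }I\mathfrak{j},
\]
and similarly for $y$. So $pf\in I\mathfrak{j}$, and $[y,x]^{pf}=1$. By (\ref{eq:T})
this means that $\delta(x,y)^{p^{2}}=[y,x]^{p^{2}\binom{q}{2}}$. The last exponent is
a multiple of $pq$. Lemma \ref{lem:power}, with $N=L^{\prime}$ and $K=p$, gives
$y^{pq}=(y[y,x])^{pq}=y^{pq}[y,x]^{pq}$. So $[y,x]^{pq}=1$, and Lemma
\ref{lem:metab} is proved.

\bigskip
We return to $H$, whose derived group need not be abelian. We will cancel its
commutator form against that of a split extension. The abelian group
$V=H^{\prime}Z/Z$ is a $\mathbb{Z}A$-module. It is annihilated by $\mathfrak{a}$,
since $H/Z$ has exponent $q$, and so by (\ref{eq:Lambda}) it is annihilated by
$q\Lambda$. Commutation gives an $A$-invariant alternating biadditive map
$V\times V\rightarrow Z$.

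Let $\theta:Z\rightarrow\mathbb{Q}/\mathbb{Z}$ be any homomorphism, and let $c$ be
the image of $[y,x]$ in $V$. For $f\in\mathbb{Z}S$ let $\mu(f)=\theta([c^{f},c])$. If
$f\mapsto\overline{f}$ is the involution of $\mathbb{Q}S$ which inverts the elements
of $S$, then
\begin{equation}
\theta([c^{f},c^{g}])=\mu(f\overline{g})=-\mu(g\overline{f})\quad
(f,g\in\mathbb{Z}S).\label{eq:mu}
\end{equation}
The map $\mu$ kills $q\Lambda$, and since $\mathbb{Q}/\mathbb{Z}$ is divisible we can
extend it to an additive homomorphism
$\mu:\Lambda/q\Lambda\rightarrow\mathbb{Q}/\mathbb{Z}$. Let $C$ be a finite
$p$-subgroup of $\mathbb{Q}/\mathbb{Z}$ containing the images of $\theta$ and $\mu$.
Let $P$ be the set $(\Lambda/q\Lambda)\times C$, with multiplication
\[
(u,\alpha)(v,\beta)=(u+v,\alpha+\beta+\mu(u\overline{v})).
\]
This is a group of class at most 2, in which
$[(u,\alpha),(v,\beta)]=(0,\mu(u\overline{v}-v\overline{u}))$. The group $S$ acts on
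$P$ by multiplication in the first coordinate, and we let $X$ be the split
extension of $P$ by $S$.

The subgroup $C$ is central in $X$, and $X/C$ has exponent dividing $q$ because
$\nu(g)\in q\Lambda$ for all $g\in S$. By Lemma \ref{lem:power} the map
$n\mapsto n^{p^{2}q}$ is a homomorphism $P\rightarrow C$, and
$(gn)^{p^{2}q}=n^{p^{2}q}$ for $g\in S$, $n\in P$. This homomorphism is $S$-invariant,
so the $(p^{2}q)^{th}$ power map is a homomorphism on the whole of $X$. In
particular, if we let
\[
x_{1}=x\,(-\lambda_{2},0),\quad y_{1}=y\,(\lambda_{1},0)
\]
in $X$, then
\begin{equation}
\delta(x_{1},y_{1})^{p^{2}}=1.\label{eq:model}
\end{equation}
By (\ref{eq:split}) the first coordinate of $c_{1}=[y_{1},x_{1}]\in P$ is
$p(1-e_{S})$. So for $f,g\in S$ equation (\ref{eq:mu}) gives
\begin{equation}
\lbrack c_{1}^{f},c_{1}^{g}]=p^{2}\mu((1-e_{S})(f\overline{g}-g\overline{f}))
=p^{2}\mu(f\overline{g}-g\overline{f})=2p^{2}\theta([c^{f},c^{g}]).\label{eq:cancel}
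\end{equation}

Let $W$ be the quotient of $H\times X$ by the central subgroup
\[
\Delta=\{(z,2p^{2}\theta(z)):z\in Z\},
\]
and let $L\leq W$ be generated by the images of $(x,x_{1})$ and $(y,y_{1})$. By
(\ref{eq:cancel}) the conjugates in $L$ of the commutator of these two generators
commute with each other, so $L$ is metabelian. The image of $Z\times C$ is central
in $W$ and contains all $q^{th}$ powers. Since $\mathfrak{j}$ annihilates both $V$
and $\Lambda/q\Lambda$, it maps $L^{\prime}$ into this central subgroup. So Lemma
\ref{lem:metab} applies to $L$, and shows that
\[
(\delta(x,y)^{p^{2}},\delta(x_{1},y_{1})^{p^{2}})\in\Delta.
\]
By (\ref{eq:model}) this means that $2p^{4}\theta(\delta(x,y))=0$. As $\theta$ was
arbitrary we have $\delta(x,y)^{2p^{4}}=1$, and the proof of Theorem
\ref{thm:root} is complete.

\section{Proof of Theorem \ref{thm:soluble}}

Say that a finite $p$-group has property $\mathrm{P}(n)$ if, in each of its
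central extensions $H$ with kernel $Z$, the map $h\mapsto h^{n}$ is a
homomorphism from $H$ into $Z$. Say that it has property $\mathrm{Q}(n)$ if the
derived group of each of its central extensions has exponent dividing $n$. If $G$
has $\mathrm{Q}(n)$ then $\exp M(G)$ divides $n$. The next lemma is a form of
Sambonet's inequality for unitary covers \cite{sambonet}, and we include a short
proof.

\begin{lemma}
\label{lem:ext}Let $N$ be a normal subgroup of the finite $p$-group $G$. If $N$ has
$\mathrm{P}(n)$ and $G/N$ has $\mathrm{Q}(n^{\prime})$, then $G$ has
$\mathrm{Q}(nn^{\prime})$.
\end{lemma}

Let $H$ be a central extension of $G$ with kernel $Z$, and let $N_{1}$ be the
inverse image of $N$. Then $\Gamma=\{(u,u^{-n}):u\in N_{1}\}$ is a normal subgroup of
$H\times Z$, and $(H\times Z)/\Gamma$ is a central extension of $G/N$. So if
$h\in H^{\prime}$ then $(h^{n^{\prime}},1)\in\Gamma$, and this gives
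$h^{nn^{\prime}}=1$.

\bigskip
We apply the lemma to the following three facts about groups of exponent dividing
$q$.

\begin{enumerate}
\item A metabelian group has $\mathrm{Q}(pq)$ if $p$ is odd, and $\mathrm{Q}(4q)$ if
$p=2$. This was proved in Section \ref{sec:linear}.

\item A metabelian group has $\mathrm{P}(qf_{q})$. This is because any two elements
of a central extension generate a homomorphic image of the group $F/[F,R]$ of
the last section. By Theorem \ref{thm:root}, $qf_{q}\leq p^{6}q^{3/2}$.

\item An abelian group has $\mathrm{P}(q)$ if $p$ is odd, and $\mathrm{P}(2q)$ if
$p=2$. This is because its central extensions satisfy
$(ab)^{n}=a^{n}b^{n}[b,a]^{\binom{n}{2}}$ and $[b,a]^{q}=1$.
\end{enumerate}

Start with $G/G^{\prime\prime}$, and move down the derived series two steps at a
time, finishing with a single step if $d$ is odd. For even $d$ we obtain
\[
\exp M(G)\leq p^{2}q\,(p^{6}q^{3/2})^{(d-2)/2}\leq p^{3d}q^{(3d-2)/4},
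\]
and for odd $d$ we obtain
\[
\exp M(G)\leq p^{2}q\,(p^{6}q^{3/2})^{(d-3)/2}\,pq\leq p^{3d}q^{(3d-1)/4}.
\]
If $p$ is odd and we move down from $G/G^{\prime\prime}$ one step at a time instead,
then we find that $G$ has $\mathrm{Q}(pq^{d-1})$. This completes the proof.

\end{document}
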